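\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\fS}{\mathfrak S}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}

\title{Non-D-finite excursions in orthants of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bostan, Raschel and Salvy proved that excursions in the quarter plane have a non-D-finite generating function whenever a certain angle is incommensurable with $\pi$. Their argument requires the irrationality of the critical exponent. In dimension $d\ge3$, this exponent is governed by a Dirichlet eigenvalue whose arithmetic nature is unknown. We show that this knowledge is not needed. For small-step walks in $\N^d$, the edges of the orthant produce a second exponent, which differs from the first by $\pi/\theta$, where $\theta$ is the largest dihedral angle of the model. If $\theta/\pi$ is irrational, this yields non-D-finiteness for almost all pairs of endpoints, and for all admissible pairs unless an explicit resonance occurs. In particular, the series of excursions at the origin is not D-finite for almost all integer weightings in each dimension, and for almost all centrally symmetric step sets as $d\to\infty$.
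\end{abstract}

\maketitle

\section{Introduction}

\subsection{General context}
Let $\fS\subseteq\{0,\pm1\}^d$ be a set of steps with positive rational weights $w_s$. The model is \emph{unweighted} if they all equal $1$. For $P,Q\in\N^d$, let $e_n(P,Q)$ be the total weight of the $n$-step walks from $P$ to $Q$ that stay in $\N^d$. As in \cite{BPRT,GHR}, we call these walks \emph{excursions}, and we set
\[
E_{P,Q}(z)=\sum_{n\ge0}e_n(P,Q)z^n .
\]
This series is \emph{D-finite} if it solves a nontrivial linear differential equation with polynomial coefficients. Equivalently, its coefficients obey a nontrivial linear recurrence with polynomial coefficients.

\subsection{Questions}
When is $E_{P,Q}$ D-finite? Up to periodicity, $e_n(P,Q)$ behaves like $C\rho^nn^{-\alpha}$ \cite{DW}, and D-finiteness forces $\alpha$ to be rational. For $d=2$ one has $\alpha=1+\pi/\theta$ for an explicit angle $\theta$, which is how the quarter plane was settled in \cite{BRS}. For $d\ge3$, the exponent depends on the first eigenvalue of a spherical simplex. The conclusion of \cite{BRS} singles out this eigenvalue as the obstacle to going further. Can non-D-finiteness be proved without deciding whether $\alpha$ is rational?

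\subsection{Main result}
Throughout, $d\ge3$ and the model is \emph{nonsingular}: $\fS$ generates the group $\Z^d$ and lies in no closed linear half-space. The polynomial $\chi(x)=\sum_sw_sx^s$ then attains its minimum $\rho$ on $(0,\infty)^d$ at a single point $x_0$. The law $\mu_s=w_sx_0^s/\rho$ is centered. Let $\Sigma$ be its covariance matrix and $c_{ij}$ its correlation coefficients. We give $\mathbb R^d$ the Euclidean norm $|y|^2=y^{\mathsf T}\Sigma^{-1}y$, with Laplacian $\Delta=\sum\Sigma_{ij}\partial_i\partial_j$. The cone $K=(0,\infty)^d$ then has dihedral angles $\theta_{ij}=\arccos(-c_{ij})$. Put
\[
\theta=\max_{i<j}\theta_{ij},\qquad p=\pi/\theta .
\]

Let $u_1,u_2,\dots$ be homogeneous harmonic functions in $K$, zero on $\partial K$, whose restrictions to the unit sphere form an orthogonal basis of Dirichlet eigenfunctions. Let $\gamma_1<\gamma_2\le\cdots$ be their degrees. Then $\alpha=\gamma_1+d/2$. With $\delta_j=\gamma_j-\gamma_1$, we call the model \emph{resonant} if
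\begin{equation}\label{eq:res}
2p=\delta_j+\delta_k+m\qquad\text{for some }\delta_j,\delta_k<2p\text{ and }m\in\N .
\end{equation}
A pair $(P,Q)$ is \emph{admissible} if walks starting at $P$ can go arbitrarily far from the boundary, and walks ending at $Q$ can come from arbitrarily far from the boundary.

\begin{thm}\label{thm:main}
Consider a nonsingular model in dimension $d\ge3$ for which $\theta/\pi$ is irrational.
\begin{enumerate}
\item The proportion of pairs $P,Q\in\{0,\dots,L\}^d$ for which $E_{P,Q}$ is D-finite tends to $0$ as $L\to\infty$.
\item If the model is not resonant, then $E_{P,Q}$ is not D-finite for any admissible pair.
\end{enumerate}
\end{thm}

The hypothesis on $\theta$ is the planar criterion of \cite{BRS}, and their algorithm tests it. Part (1) needs no spectral information. Part (2) needs only finitely many strict inequalities between low eigenvalues, and these almost always hold.

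\begin{cor}\label{cor:main}
The series $E_{0,0}$ of excursions at the origin is not D-finite:
\begin{enumerate}
\item for a proportion tending to $1$ of the weightings of $\{0,\pm1\}^d\setminus\{0\}$ by integers in $[1,H]$, when $d\ge3$ is fixed and $H\to\infty$;
\item for a proportion tending to $1$ of the unweighted step sets with $\fS=-\fS$, when $d\to\infty$.
\end{enumerate}
\end{cor}

Section~\ref{sec:example} treats an explicit unweighted model in the octant. We do not obtain a complete classification: a prescribed pair of endpoints in a resonant model is left undecided, and so are the models whose largest angle lies in $\pi\mathbb Q$.

\subsection{Previous results}
\subsubsection{Structural properties}
The classification of quarter-plane walks was set up by Bousquet-M\'elou and Mishna \cite{BM}, and that of octant walks in \cite{BBKM,BKY}. In dimension three, non-D-finite excursion series were obtained by Du, Hou and Wang \cite{DHW} for models that reduce to the plane. Bogosel, Perrollaz, Raschel and Trotignon \cite{BPRT} obtained others when the spherical triangle has an explicit eigenvalue, mainly when two of its angles are right. In all these cases $\alpha$ is known in closed form. Gohier, Humbert and Raschel \cite{GHR} related the angles $\theta_{ij}$ to the group of the walk, which is infinite under the hypothesis of Theorem~\ref{thm:main}. Note that the non-D-finiteness of the complete $(d+1)$-variate generating function would say nothing about its individual coefficients $E_{0,Q}$.

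\subsubsection{Asymptotics}
The leading term of $e_n(P,Q)$ is due to Denisov and Wachtel \cite{DW}. Dahne and Salvy \cite{DS} computed certified enclosures of $\alpha$ for several triangles; these exclude rational values with small denominators but cannot give irrationality. For further terms of the expansion in the quarter plane, see \cite{ENR}.

\section{Number Theory, Probability and Spectral Geometry}

\subsection{Contributions}
At distance $r$ from an edge of angle $\theta$, a discrete harmonic function grows like $r^p$. Its expansion also contains a term $r^{-p}$, with a nonzero coefficient that we compute. At time $n$ the walk lives at scale $\sqrt n$, so this term should create a relative correction of order $n^{-p}$. We prove that it does, and we determine all the terms that could cancel it. Both $\alpha$ and $\alpha+p$ then occur as exponents, and they cannot both be rational.

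Several ingredients are classical. A corner error of order $h^{2\pi/\theta}$ is familiar for finite difference schemes of mesh $h$ \cite{Laa}. Our weighted spaces are those of Kondrat'ev \cite{Kon}, and similarity variables are used as in \cite{GW}. The planar computation rests on the uniformization of \cite{FR} and is close to the formulas of \cite{Ras}. We use freely the maximum principle and Schauder estimates, the boundary Harnack principle, Donsker's theorem and the local limit theorem on $\Z^d$.

\subsection{Number theory}
Run the walk of law $\mu$ in continuous time with rate $1$, and kill it when it leaves $\N^d$. Its transition probability is
\[
q_t(P,Q)=x_0^{Q-P}e^{-t}\sum_{n\ge0}e_n(P,Q)\frac{(t/\rho)^n}{n!}.
\]
Continuous time removes all questions of periodicity.

\begin{thm}\label{thm:arith}
If $E_{P,Q}$ is D-finite, then $q_t(P,Q)$ has a complete asymptotic expansion as $t\to\infty$, in terms $t^{-b}\log^kt$ with $b\in\mathbb Q$ and $k\in\N$.
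\end{thm}

\begin{proof}
We use the result on which \cite{BRS} relies. Suppose that a D-finite series has rational coefficients, and that these and their common denominators grow at most exponentially. By theorems of Chudnovsky, Andr\'e and Katz \cite{And,Katz,DGS}, its minimal differential equation has only regular singular points, with rational exponents.

The function $f(\zeta)=\zeta^{-1}E_{P,Q}(1/(\rho\zeta))$ is holomorphic for $|\zeta|>1$, and $q_t$ is a constant multiple of $\oint e^{t(\zeta-1)}f(\zeta)\,d\zeta$. Since $f$ has finitely many singularities, the contour can be moved into a half-plane $\Re\zeta\le1-\varepsilon$, except for a Hankel loop around $1$. Watson's lemma concludes.
\end{proof}

\subsection{Probability theory}
A \emph{mode} is a pair $(j,l)$ with $j\ge1$ and $l\ge0$. Its \emph{excess} is $\delta_j+2l$. We number the modes $n=1,2,\dots$ by increasing excess, $0=g_1<g_2\le\cdots$, and we let $N$ be the number of modes with $g_n<2p$.

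\begin{thm}\label{thm:proba}
Assume that $p$ is irrational. There are real functions $V_n,V_n^*$ on $\N^d$ for $n\le N$, polynomials $M_{nn'm}$ with $M_{110}=1$, and a constant $\kappa\ne0$, such that for all $P,Q$, as $T\to\infty$,
\begin{multline}\label{eq:main}
T^\alpha q_T(P,Q)=\sum_{n,n'\le N}\ \sum_{0\le m\le2p-g_n-g_{n'}}V_n(P)V^*_{n'}(Q)\,\frac{M_{nn'm}(\log T)}{T^{(g_n+g_{n'}+m)/2}}\\
+\kappa\,V_1(P)V_1^*(Q)\,T^{-p}+o(T^{-p}).
\end{multline}
Moreover:
\begin{enumerate}
\item[(i)] for the mode $n=(j,l)$, both $V_n(P)$ and $V_n^*(P)$ equal $\hat\psi_n(P)+o(|P|^{\gamma_1+g_n})$ as $|P|\to\infty$, where $\hat\psi_n(y)$ is a nonzero multiple of $u_j(y)|y|^{2l}$;
\item[(ii)] $V_1(P)V_1^*(Q)>0$ if $(P,Q)$ is admissible;
\item[(iii)] if a group of permutations of the coordinates preserves the weights and fixes $P$ and $Q$, then only invariant modes are needed; if $\mu_s=\mu_{-s}$ for all $s$, then only even $m$ are needed.
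\end{enumerate}
\end{thm}

The proof occupies the rest of this subsection.

\subsubsection{Notation}
Translate the walk by $(1,\dots,1)$, so that it lives on $\Omega=\Z^d\cap K$. Functions on $\Omega$ are extended by zero. The function $F(t,y)=q_t(P,y)$ solves $\partial_tF=\sL F$, where
\[
\sL f(y)=\sum_s\mu_s\bigl(f(y-s)-f(y)\bigr).
\]
Taylor's formula reads $\sL=\frac12\Delta+D_3+D_4+\cdots$, with $D_k=\sum_s\mu_s(-s\cdot\nabla)^k/k!$. A star refers to the reversed walk. It has the same $\Delta$, its operator $\sL^*$ is the adjoint of $\sL$, and $F^*(t,y)=q_t(y,Q)$.

The \emph{edges} of $K$ are its faces $\{y_i=y_j=0\}$ of codimension two, and their union is the \emph{skeleton}. An edge is \emph{critical} if $\theta_{ij}=\theta$. Let $(r_{ij},\omega_{ij})$, with $0\le\omega_{ij}\le\theta_{ij}$, be polar coordinates around an edge. They depend only on $(y_i,y_j)$. Put $r=\min r_{ij}$, which is bounded below on $\Omega$. We have $1<p<3$, since a positive definite $3\times3$ correlation matrix cannot have all its off-diagonal entries $\le-\frac12$. Put $J=\lfloor2p\rfloor$.

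We use the similarity variables $h=t^{-1/2}$, $\xi=hy$ and $\sigma=\log t$. In these variables,
\[
t(\partial_t-\tfrac12\Delta)=\partial_\sigma-\cA,\qquad\cA=\tfrac12\Delta+\tfrac12\xi\cdot\nabla .
\]
With Dirichlet conditions, $\cA$ is self-adjoint in $\cH=L^2(K,e^{|\xi|^2/2}d\xi)$. It has an orthonormal basis of eigenfunctions
\[
\varphi_n=\psi_ne^{-|\xi|^2/2},\qquad\cA\varphi_n=-\lambda_n\varphi_n,\qquad\lambda_n=(\gamma_1+d+g_n)/2 .
\]
For $n=(j,l)$, the function $\psi_n$ is $u_j$ times a Laguerre polynomial of degree $l$ in $|\xi|^2/2$. We let $\hat\psi_n$ be its part of highest degree, and we write $u=\psi_1>0$. The function $t^{\lambda_n-d/2}\psi_n(y/\sqrt t)$ solves the backward heat equation and equals $\hat\psi_n$ at $t=0$.

Let $\cO^b$ be the space of functions that are smooth on $\overline K$ minus the skeleton and satisfy, for some $\vartheta>\frac14$ and all multi-indices $\nu$,
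\[
|\partial^\nu f(\xi)|\le C_\nu\,r(\xi)^{b-|\nu|}e^{-\vartheta|\xi|^2}.
\]
These spaces decrease as $b$ increases.

The cone $K$ lies in each wedge $\{y_i,y_j>0\}$. Comparison with the wedge gives $\gamma_1\ge p$, and shows that every $u_k$ is locally $O(r_{ij}^{\pi/\theta_{ij}})$. Hence $\varphi_n\in\cO^p$. The same comparison bounds the Dirichlet heat kernel of $\frac12\Delta$ in $K$ at time one:
\begin{equation}\label{eq:kernel}
k_1(x,y)\le C\min(1,r(x))^p\,e^{-|x-y|^2/4}.
\end{equation}

Our barriers are the following. For $|b|<p$, choose $p'$ with $|b|<p'<p$ and put
\[
B^b_{ij}=r_{ij}^b\cos\bigl(p'(\omega_{ij}-\theta_{ij}/2)\bigr).
\]
On the closed wedge, $B_{ij}^b\asymp r_{ij}^b$ and $\Delta B^b_{ij}=-(p'^2-b^2)r_{ij}^{-2}B^b_{ij}$. Let $B^b$ be the sum of the $B^b_{ij}$ if $b<0$, and their minimum if $b\ge0$. Then $B^b\asymp r^b$, and $-\Delta B^b\ge c\,r^{b-2}$ in the weak sense.

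\subsubsection{Approximate solutions}

\begin{lem}\label{lem:solve}
Let $-p<b\le p-1$, $\lambda\in\mathbb R$ and $g\in\cO^{b-2}$. There are $f\in\cO^b$, zero on the boundary away from the skeleton, and $e\in\ker(\cA+\lambda)\subset\cH$, such that $(\cA+\lambda)f=g+e$.
\end{lem}

\begin{proof}
Let $G=e^{-\vartheta|\xi|^2}$ with $\frac14<\vartheta<\frac12$. By homogeneity of $B_{ij}^b$,
\[
\cA(B^b_{ij}G)=B^b_{ij}G\Bigl(-\frac{p'^2-b^2}{2r_{ij}^2}-\vartheta(1-2\vartheta)|\xi|^2+O(1)\Bigr).
\]
Hence $(C_0-\cA)(B^bG)\ge c\,r^{b-2}G$ for a large constant $C_0$. By exhaustion of $K$ and Schauder estimates, the Dirichlet problem $(\cA-C_0)f_1=g$ has a solution in $\cO^b$. Since $(\cA+\lambda)f_1=g+(C_0+\lambda)f_1$, it remains to solve the equation with a right-hand side in $\cO^b$. We repeat this with $b$ replaced by $\min(b+2,p-1)$. After finitely many steps we may assume that $g\in\cO^0\subset\cH$.

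The Fredholm alternative now gives $e$ and a solution $f$ in the form domain, which is locally bounded. Outside a large ball, $\cA+\lambda$ is a negative operator and $G$ is a strict supersolution, so $|f|\le CG$. Then $(C_0-\cA)f=O(G)$. As $p-1<2$, comparison with $B^{p-1}G$, for a slightly smaller $\vartheta$, gives $|f|\le Cr^{p-1}G$. Schauder estimates give $f\in\cO^{p-1}$.
\end{proof}

For each $n\le N$, we construct functions
\[
\Phi_{n,0}=t^{-\lambda_n}\varphi_n(\xi),\qquad
\Phi_{n,k}=t^{-\lambda_n-k/2}\sum_{i}\sigma^i\varphi_{n,k,i}(\xi)\quad(1\le k\le J),
\]
where the sums are finite. They vanish on the boundary and satisfy
\begin{equation}\label{eq:hier}
(\partial_t-\tfrac12\Delta)\Phi_{n,k}=\sum_{m=1}^kD_{m+2}\Phi_{n,k-m},\qquad
\varphi_{n,k,0}\in\cO^{p-k},\qquad\varphi_{n,k,i}\in\cO^{p-k+1}\ \ (i\ge1).
\end{equation}
The construction is by induction on $k$. For each $k$, solve for the coefficients of $\sigma^i$ in decreasing order of $i$ by Lemma~\ref{lem:solve}, with $\lambda=\lambda_n+k/2$. The lemma applies because $J<2p$. An obstruction $e\in\cO^p$ at level $i$ is removed by adding $e/(i+1)$ to the coefficient of $\sigma^{i+1}$.

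Put $\Phi_n=\sum_{k=0}^J\Phi_{n,k}$. On $\Omega$, with $r=r(y)$,
\begin{equation}\label{eq:resid}
|(\partial_t-\sL)\Phi_n|\le C\,t^{-\lambda_n}h^p\,r^{p-J-3}\,(1+hr\log^Ct)\,e^{-|\xi|^2/4}.
\end{equation}
For large $r$, this follows from \eqref{eq:hier} and the Taylor expansion of $\sL\Phi_{n,k}$ with remainder of order $J-k+3$. Here we use that steps are small, so that the walk exits exactly on $\partial K$. For bounded $r$, each term is $O(t^{-\lambda_n}h^pe^{-|\xi|^2/4})$.

\subsubsection{Expansion of the transition probability}
Fix $a<p$ so close to $p$ that
\[
a>1,\qquad p+a>\max(J,g_N),\qquad p-a<\min(1,g_2).
\]
Put $\beta=\lambda_1+(p+a)/2$, so that $\lambda_N<\beta<\lambda_{N+1}$. Fix a large integer $M$. For $f$ on $\Omega$, define
\[
W(\xi)=\frac{r(\xi)^{-a}}{(1+|\xi|^2)^{M}},\qquad\|f\|_t=\sup_{y}\frac{|f(y)|}{W(hy)},\qquad\fm_n^t(f)=h^d\sum_yf(y)\psi_n(hy).
\]
The \emph{moments} $\fm_n^t(f)$, for $n\le N$, are $O(\|f\|_t)$. Since $0<J+1-p-a<1$, the bound \eqref{eq:resid} implies
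\begin{equation}\label{eq:resid2}
|(\partial_t-\sL)\Phi_n|\le C\,t^{-\lambda_n-(p+a)/2}\,r(y)^{-2}\,W(\xi).
\end{equation}

Choose $y_*$ to be a large multiple of $(1,\dots,1)$. By Taylor's formula, $B(y)=B^{-a}(y+y_*)$ satisfies $-\sL B\ge c\,r^{-2}B$ on all of $\Omega$. The function $\mathsf H=t^{a/2}B(y)(1+|\xi|^2)^{-M}$ is comparable to $W(\xi)$, and the product rule gives, for $t\ge1$,
\[
(\partial_t-\sL)\mathsf H\ge\Bigl(\frac{c}{r(y)^2}+\frac Mt-\frac{C}{t(1+|\xi|^2)}\Bigr)\mathsf H .
\]
Hence there is a compact set $\cC\subset\overline K$, disjoint from the skeleton, such that
\begin{equation}\label{eq:barrier}
(\partial_t-\sL)\mathsf H\ge\Bigl(\frac{c}{r(y)^2}+\frac{M-1-C\mathbf 1_\cC(\xi)}t\Bigr)\mathsf H .
\end{equation}
In particular, if $|(\partial_t-\sL)f|\le\varepsilon\,r(y)^{-2}W$ on a time interval $[t,\Lambda t]$, the maximum principle gives
\begin{equation}\label{eq:apriori}
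\|f(t')\|_{t'}\le C_\Lambda\bigl(\|f(t)\|_t+\varepsilon\bigr)\qquad(t\le t'\le\Lambda t).
\end{equation}
The same holds with $a$ replaced by any $a'\in(a,p)$.

\begin{lem}\label{lem:contract}
There is a constant $C$ with the following property. Let $\Lambda\ge2$, and let $t$ be large in terms of $\Lambda$. If $\partial_tf=\sL f$ and $\fm_n^t(f(t))=0$ for all $n\le N$, then
$\|f(\Lambda t)\|_{\Lambda t}\le C\Lambda^{-\lambda_{N+1}}\|f(t)\|_t$.
\end{lem}

\begin{proof}
Assume $\|f(t)\|_t=1$, and let $S(\tau)$ be the supremum of $|f(\tau t,y)|$ over $y\in\sqrt{\tau t}\,\cC$. Add $C\mathbf 1_\cC f/t$ to both sides of the equation. Duhamel's formula and \eqref{eq:barrier} give
\[
\|f(\Lambda t)\|_{\Lambda t}\le C\Lambda^{1-M}+C\int_1^\Lambda(\tau/\Lambda)^{M-1}S(\tau)\frac{d\tau}\tau .
\]
By \eqref{eq:apriori}, $S$ is bounded on $[1,\Lambda]$, and by an absolute constant on $[1,2]$. It therefore suffices to show that $\limsup_{t\to\infty}S(\tau)\le C\tau^{-\lambda_{N+1}}$ for each $\tau\ge2$, uniformly in $f$.

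View $f(t)$ as a step function $\tilde f=O(W)$ of the similarity variable. For $y=\sqrt{\tau t}\,\xi$ with $\xi\in\cC$, we have
\[
f(\tau t,y)=\int_Kk_{\tau-1}(x,\sqrt\tau\,\xi)\tilde f(x)\,dx+o(1).
\]
For bounded $\tilde f$, this is the convergence in total variation of the killed walk to killed Brownian motion, which follows from Donsker's theorem and the local limit theorem. The part of $\tilde f$ supported in $\{r\le\varepsilon\}$ contributes $O(\varepsilon^{a'-a})$ to both sides, by \eqref{eq:apriori} with $a'$ and by \eqref{eq:kernel}.

Next, for $\tau\ge2$ and $\xi\in\cC$,
\[
\Bigl|k_{\tau-1}(x,\sqrt\tau\,\xi)-\sum_{n\le N}\tau^{-\lambda_n}\psi_n(x)\varphi_n(\xi)\Bigr|
\le C\min(1,r(x))^p\,(\tau_x/\tau)^{\lambda_{N+1}},\qquad\tau_x=3+|x|^2 .
\]
For $\tau\le2\tau_x$, this holds term by term. For $\tau\ge2\tau_x$, note that by \eqref{eq:kernel} the function $k_{\tau_x-1}(x,\sqrt{\tau_x}\,\cdot)$ has norm $O(\min(1,r(x))^p)$ in $\cH$, and apply the spectral theorem from time $\tau_x$ on. Finally, integrate this bound against $\tilde f$, whose integrals against $\psi_1,\dots,\psi_N$ are $o(1)$.
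\end{proof}

\begin{prop}\label{prop:exp}
There are unique constants $V_n(P)$ such that
\[
F=\Phi+R,\qquad\Phi=\sum_{n\le N}V_n(P)\Phi_n,\qquad\|R(t)\|_t=O(t^{-\beta}).
\]
They satisfy (i), and $V_1(P)>0$ if walks from $P$ can go arbitrarily far from the boundary.
\end{prop}

\begin{proof}
Since $J<p+a$, we have $\|t^{\lambda_n}\Phi_n(t)-\varphi_n(h\,\cdot)\|_t\to0$. So for large $t$, every $f$ can be written uniquely as $\sum b_nt^{\lambda_n}\Phi_n(t)+f'$ with $f'$ of zero moments. Moreover $b_n=\fm_n^t(f)+o(\|f\|_t)$ and $\|f'\|_t\le C\|f\|_t$. This proves uniqueness, because $\lambda_n<\beta$.

At the times $t_k=\Lambda^kt_0$, write $F(t_k)=\sum_nb_{n,k}\,t_0^{\lambda_n}\Phi_n(t_k)+R_k$ with $R_k$ of zero moments. Put $x_k=\Lambda^{k\beta}\|R_k\|_{t_k}$ and $z_k=\sum_n|b_{n,k}|$. Evolve to time $t_{k+1}$ and decompose again. Lemma~\ref{lem:contract}, \eqref{eq:resid2} and \eqref{eq:apriori} give
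\[
x_{k+1}\le\varepsilon_1x_k+\varepsilon_2z_k,\qquad
|b_{n,k+1}-b_{n,k}|\le\Lambda^{-(k+1)(\beta-\lambda_n)}(\varepsilon_1x_k+\varepsilon_2z_k),
\]
with $\varepsilon_1=C\Lambda^{\beta-\lambda_{N+1}}$ and $\varepsilon_2=C_\Lambda t_0^{-(p+a)/2}$. Both are small if we take first $\Lambda$ and then $t_0$ large. Then $x_k$ and $z_k$ are bounded, and $b_{n,k}$ converges at rate $\Lambda^{-k(\beta-\lambda_n)}$. This proves the expansion at the times $t_k$, with $V_n(P)=t_0^{\lambda_n}\lim_kb_{n,k}$. The bound \eqref{eq:apriori} extends it to all times.

The same inequalities give $\lim_kb_{n,k}=b_{n,0}+O\bigl((\varepsilon_1+\varepsilon_2)\|F(t_0)\|_{t_0}\bigr)$. Take $t_0=|P|^2\to\infty$. The bounds for the free walk give $\|F(t_0)\|_{t_0}=O(t_0^{-d/2})$. Donsker's theorem gives $\fm_n^{t_0}(F(t_0))=t_0^{-d/2}(\hat\psi_n(P/|P|)+o(1))$. As $\Lambda$ is arbitrary, (i) follows.

Finally, $V_1(P)=\lim t^{\lambda_1}\fm_1^t(F(t))$ and $\psi_1>0$, so $V_1(P)\ge q_1(P,P')V_1(P')$ for all $P'$. By (i), $V_1(P')>0$ for distant points $P'$ on the diagonal. These can be reached from any point that is far enough from the boundary.
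\end{proof}

\subsubsection{The planar problem}
Fix a critical edge. Write $v=(v_1,v_2)=(y_i,y_j)$, and let $(r,\omega)$ be its polar coordinates, with $\omega=0$ on $\{v_2=0\}$. On functions of $v$, the operator $\sL$ acts as that of a centered planar walk with small steps. Put $f_0=r^p\sin p\omega$.

\begin{lem}\label{lem:plane}
There is a function $U$ on $\N^2$, zero on the axes, with $\sL U=0$ off the axes and
\[
U=f_0+f_1+\dots+f_J+\kappa_{ij}\,r^{-p}\sin p\omega+o(r^{-p})\qquad(r\to\infty).
\]
Each $f_k$ is homogeneous of degree $p-k$, is zero on the axes, and satisfies $\frac12\Delta f_k+\sum_{m=1}^kD_{m+2}f_{k-m}=0$. The constant $\kappa_{ij}$ is a positive multiple of $\Gamma(p)/\Gamma(-p)$.
\end{lem}

\begin{proof}
Let $S(X,Y)=\sum_s\mu_sX^{-s_i}Y^{-s_j}$. The operator $\sL$ annihilates $X^{v_1}Y^{v_2}$ when $(X,Y)$ lies on the curve $S=1$, which has bidegree $(2,2)$. The point $(1,1)$ is a node with two complex conjugate branches. On the rest of the unit torus $\Re(1-S)>0$, because the steps generate the lattice. So for $|X|=1$, $X\ne1$, exactly one root $Y$ lies in the open unit disc. It traces an arc of smooth points from one branch to the other. The curve is therefore irreducible, and hence rational.

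Choose a coordinate $\zeta$ on its normalization such that the two branches are $\zeta=0$ and $\zeta=\infty$. The locus $|X|=1$ is a Jordan curve through $0$ and $\infty$. So $\mathbb D_X=\{|X|<1\}$ is a disc, on which $X$ has a single critical point. We place it at $\zeta=1$. Then $X(1/\zeta)=X(\zeta)$, and complex conjugation acts by $\zeta\mapsto1/\bar\zeta$. Take the determination of $\log\zeta$ on $\mathbb D_X$ that vanishes at $1$. By symmetry, $\mathbb D_X$ is tangent at $0$ to the sector $|\arg\zeta|<\pi/2$, and $\log X\sim-a_1\zeta$ with $a_1>0$.

The same applies to $\mathbb D_Y=\{|Y|<1\}$. A slight displacement of the arc above gives a path $\mathcal P$ from $0$ to $\infty$ in $\mathbb D_X\cap\mathbb D_Y$, nontangential at both ends. Continue $\log\zeta$ to $\mathbb D_Y$ through $\mathcal P$, and let $i\omega_0$ be its value at the critical point of $Y$. Then $\omega_0\in(-\pi,\pi)$, the function $Y$ is invariant under $\log\zeta\mapsto2i\omega_0-\log\zeta$, and $\log Y\sim-a_2e^{-i\omega_0}\zeta$ at $0$, with $a_2>0$. The quadratic part of the equation $S=1$ gives $\cos\omega_0=-c_{ij}$. After replacing $\zeta$ by $1/\zeta$ if necessary, $\omega_0=\theta$. The same quadratic relation shows that
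\[
Z:=a_1v_1+a_2e^{-i\theta}v_2=a_0\,re^{-i\omega}\qquad\text{for some }a_0>0 .
\]

Now consider the Hadamard finite part
\[
I(v)=\operatorname{f.p.}\int_{\mathcal P}X^{v_1}Y^{v_2}(\zeta^p-\zeta^{-p})\frac{d\zeta}\zeta .
\]
As $p\notin\Z$, it is invariant under changes of variable and deformations of the path. Clearly $\sL I=0$. For $v_2=0$, the integrand is a holomorphic form on $\mathbb D_X$. It is invariant under $\zeta\mapsto1/\zeta$, which exchanges the endpoints, so $I=0$. For $v_1=0$, the same argument applies in $\mathbb D_Y$, because $p\theta=\pi$.

Along $\mathcal P$ we have $|X|,|Y|\le\exp(-c\min(|\zeta|,|\zeta|^{-1}))$. Watson's lemma at both ends thus expands $I$, uniformly in $\omega$, in two series of homogeneous terms, of degrees $p-k$ and $-p-k$ with $k\in\N$. Their leading terms add up to
\[
\Gamma(-p)(\bar Z^p-Z^p)+\Gamma(p)(Z^{-p}-\bar Z^{-p})=2i\bigl(\Gamma(-p)(a_0r)^p+\Gamma(p)(a_0r)^{-p}\bigr)\sin p\omega .
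\]
Take $U=\Re\bigl(I/(2i\Gamma(-p)a_0^p)\bigr)$. Each series is formally annihilated by $\sL$, which gives the equations for the $f_k$. All degrees are distinct, so each term vanishes on the axes.
\end{proof}

Set $\tilde U=U-\sum_{k\le J}f_k$, which is $O(r^{-p})$. We shall need the constant
\begin{equation}\label{eq:flux}
\sum_{v_1,v_2\ge1}\bigl(\tilde U\,\sL^*f_0-f_0\,\sL\tilde U\bigr)=c\,\kappa_{ij},\qquad c>0 .
\end{equation}
The sum converges absolutely, since $\sL^*f_0=O(r^{p-3})$ and $\sL\tilde U=O(r^{p-J-3})$. To evaluate it, insert a smooth cutoff $\phi(r/L)$ with $\phi=1$ near $0$, and sum by parts. As $L\to\infty$, only the commutator of $\sL^*$ with the cutoff remains, and the limit is a positive multiple of
\[
-\kappa_{ij}\int_0^\theta\sin^2p\omega\,d\omega\int_0^\infty\bigl(p\phi'+\tfrac12(r\phi')'\bigr)dr=\frac\pi2\,\kappa_{ij}.
\]

\subsubsection{The contribution of the edges}

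\begin{lem}\label{lem:edge}
Let $\Psi(t,y)=u(y)\psi(t,|y|)$ solve $(\partial_t+\frac12\Delta)\Psi=0$. Assume that $\psi$ and its derivatives of order at most $3$ with respect to $\xi$ are bounded by a fixed polynomial in $|\xi|$, of degree small compared with $M$. Then, uniformly in such $\psi$,
\[
\frac d{dt}\sum_yR\Psi=\kappa_0V_1(P)\,t^{-p-1}\bigl(\langle\psi\rangle_t+o(1)\bigr)+o(t^{-p-1}).
\]
Here $\kappa_0$ is a nonzero constant with the sign of $\Gamma(-p)$, and $\langle\psi\rangle_t$ is the mean of $\psi(t,\sqrt t\,\varrho)$ for the probability density proportional to $\varrho^{2\alpha-2p-3}e^{-\varrho^2/2}$ on $(0,\infty)$.
\end{lem}

\begin{proof}
The derivative equals
\[
\sum_y\Bigl(R\,(\sL^*-\tfrac12\Delta)\Psi-\Psi\,(\partial_t-\sL)\Phi\Bigr).
\]
Divide the summand by $t^{-d/2-p}$. By Proposition~\ref{prop:exp} and \eqref{eq:resid}, the result is
\[
O\bigl((r^{p-a-3}+r^{2p-J-3})(1+|\xi|)^{-d}\bigr),
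\]
apart from the logarithmic term of \eqref{eq:resid}, whose total contribution is smaller by a factor $h^{J+1-2p}\log^Ct$. Both exponents of $r$ are less than $-2$.

Split the sum according to the nearest edge. We may then apply dominated convergence to the sum over the two transverse coordinates $v$ and to the Riemann sum over the other $d-2$ coordinates. The latter gives a factor $h^{2-d}$, and $t^{-d/2-p}h^{2-d}=t^{-p-1}$. It remains to find the limit of the summand when $v$ is fixed and $\xi$ tends to an interior point $\eta$ of an edge. This limit is zero for a noncritical edge, where $u=o(r^p)$.

Take a critical edge. By the boundary Harnack principle, $u\sim A(\eta)f_0$ near $\eta$, where $A>0$ is continuous and homogeneous of degree $\gamma_1-p$. Put $\tilde A=A(\eta)e^{-|\eta|^2/2}$, and let $\varphi_{1,0,0}=\varphi_1$. We claim that
\[
\varepsilon^{k-p}\varphi_{1,k,0}(\eta'+\varepsilon x)\longrightarrow\tilde A\,f_k(x_i,x_j)\qquad(\varepsilon\to0,\ \eta'\to\eta\text{ along the edge}),
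\]
with all derivatives in $x$, locally uniformly off the edge. This is clear for $k=0$. For $k\ge1$, the bounds in \eqref{eq:hier} give subsequential limits in the wedge. By induction and \eqref{eq:hier}, such a limit differs from $\tilde Af_k$ by a harmonic function that vanishes on the sides and is $O(r^{p-k})$. As $|p-k|<p$, comparison with small multiples of $B_{ij}^{p-k-\delta}+B_{ij}^{p-k+\delta}$, for a small $\delta>0$, shows that this difference is zero.

The higher modes and the logarithmic terms are negligible at bounded $v$. Therefore $t^{\lambda_1}h^{-p}\Phi\to V_1(P)\tilde A\sum_kf_k(v)$.

The functions $t^{\lambda_1}h^{-p}R$ are $O(r^{-a})$. Translate them in time and along the edge, and take a subsequential limit. It differs from $V_1(P)\tilde A\,\tilde U(v)$ by a bounded solution of $\partial_tf=\sL f$ on $\{v_1,v_2\ge1\}\times\Z^{d-2}$, defined for all times. Such a solution is zero, because the planar walk leaves the quadrant almost surely. Hence $t^{\lambda_1}h^{-p}R\to V_1(P)\tilde A\,\tilde U(v)$.

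The normalized summand is thus
\[
V_1(P)\,A(\eta)^2e^{-|\eta|^2/2}\,\psi(t,\sqrt t\,|\eta|)\,\bigl(\tilde U\sL^*f_0-f_0\sL\tilde U\bigr)(v)+o(1).
\]
Sum over $v$ with \eqref{eq:flux}, and integrate over $\eta$ in polar coordinates. All the critical edges contribute with the same sign, by Lemma~\ref{lem:plane}.
\end{proof}

We apply this lemma, for $t\le T/2$, to
\[
\Psi=T^\alpha\,\Phi_{1,0}(T-t,y)=u(y)\,\psi,\qquad\psi=(1-t/T)^{-\alpha}e^{-|y|^2/(2(T-t))}.
\]
A Gaussian integral gives $\langle\psi\rangle_t=(1-t/T)^{-p-1}$. Expand in $1/T$:
\[
\psi=\sum_{0\le l<p}T^{-l}\psi^{(l)}+\psi^{\rm rem}.
\]
Each $u\psi^{(l)}$, and $u\psi^{\rm rem}$, solves the backward heat equation. Lemma~\ref{lem:edge} applies to them after division by $t^l$ and by $(t/T)^{\lceil p\rceil}$ respectively, these factors being frozen at the time considered.

For $l<p$ we have $2l\le J$, so $\sum_yR\,u\psi^{(l)}=O(t^{l-(p+a)/2})$ tends to zero. We therefore integrate its derivative from $+\infty$ down to $T/2$. For the remainder, we integrate from a fixed time up to $T/2$, and the initial value is $O(T^{-\lceil p\rceil})$. These two rules are exactly those that define a finite part, so
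\begin{equation}\label{eq:edgeterm}
T^\alpha\sum_yR(\tfrac T2,y)\,\Phi_{1,0}(\tfrac T2,y)
=\kappa_0V_1(P)\,T^{-p}\operatorname{f.p.}\int_0^{1/2}\frac{dx}{x^{p+1}(1-x)^{p+1}}+o(T^{-p}).
\end{equation}
This finite part is half of a beta integral. It equals $\Gamma(-p)^2/(2\Gamma(-2p))$, which is nonzero because $2p\notin\Z$.

\subsubsection{End of the proof of Theorem~\ref{thm:proba}}
Take $t=T/2$, and apply Proposition~\ref{prop:exp} to both walks:
\[
q_T(P,Q)=\sum_yFF^*=\sum_y\bigl(\Phi\Phi^*+R\Phi^*+\Phi R^*+RR^*\bigr).
\]
We measure errors relative to $T^{-\alpha}\asymp t^{-2\lambda_1}h^{-d}$. Since $a>1$, the sum of $RR^*$ is $O(h^{2p+2})$. Replacing $\Phi^*$ by $V_1^*(Q)\Phi_{1,0}$ in the sum of $R\Phi^*$ costs $O\bigl(h^{p+a}(h^{g_2}+h\log^Ct)\bigr)=o(h^{2p})$. By \eqref{eq:edgeterm} and its starred version, the two mixed terms give the last line of \eqref{eq:main}, with
\[
\kappa=(\kappa_0+\kappa_0^*)\,\frac{\Gamma(-p)^2}{2\,\Gamma(-2p)}\ne0 .
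\]

The sum of $\Phi\Phi^*$ is a linear combination of terms
\[
V_n(P)V_{n'}^*(Q)\,h^{g_n+g_{n'}+k+k'}\,\sigma^i\cdot h^d\sum_yg(hy),\qquad g\in\cO^b,\quad b=2p-k-k' .
\]
If $b<0$, such a term is $o(h^{2p})$ by direct estimation. Let $b>0$. We claim that
\[
h^d\sum_yg(hy)=\sum_{0\le m<b}I_m(g)h^m+O(h^{\lfloor b\rfloor+1}),\qquad I_0(g)=\int_Kg .
\]
To see this, cut $g$ by a smooth partition of unity into pieces supported where $r\asymp2^{-j}$, for $j\ge1$, and one piece supported away from the skeleton. Apply the Euler--Maclaurin formula to each piece with $2^{-j}\ge Ch$. Its term of order $m$, and likewise its remainder of order $m$, is $O(h^m2^{-j(b+2-m)})$. These bounds are summable for $m\le\lfloor b\rfloor+1$. The other pieces contribute $O(h^{b+2})$. This proves the claim and gives the first line of \eqref{eq:main}. The normalization $\int\varphi_1\psi_1=1$ gives $M_{110}=1$.

Properties (i) and (ii) come from Proposition~\ref{prop:exp}. For (iii), the whole construction can be carried out within invariant functions. If $\mu$ is symmetric, then $D_k=0$ for odd $k$, and we may take $\Phi_{n,k}=0$ for odd $k$. Since $g$ vanishes on the faces, the Euler--Maclaurin formula has only even powers of $h$. \qed

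\subsection{Non-D-finiteness proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(P,Q)$ be admissible, and let $C(P,Q)$ be the coefficient of $T^{-p}(\log T)^0$ in \eqref{eq:main}. Suppose that $E_{P,Q}$ is D-finite. By Theorem~\ref{thm:arith} and (ii), $\alpha$ is rational. So $\alpha+p$ is irrational, and Theorem~\ref{thm:arith} forces $C(P,Q)=0$.

If the model is not resonant, no term in the first line of \eqref{eq:main} has the exponent $p$. Then $C(P,Q)=\kappa V_1(P)V_1^*(Q)\ne0$, which proves (2).

In general, $C(P,Q)=\sum a_{nn'}V_n(P)V^*_{n'}(Q)$ for some constants $a_{nn'}$. As $2p\notin\Z$, we have $a_{11}=\kappa\ne0$. Let $D$ be the largest value of $2\gamma_1+g_n+g_{n'}$ for which $a_{nn'}\neq0$. By (i), $L^{-D}C(Lx,Lx')$ converges uniformly on the unit cube to a nontrivial linear combination of the products $\hat\psi_n(x)\hat\psi_{n'}(x')$. These products are linearly independent and real analytic on $K\times K$, so the limit vanishes only on a null set. Hence $C(P,Q)\ne0$ for a proportion of pairs tending to $1$. All pairs far from the boundary are admissible, and (1) follows.
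\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(1)]
Let $\mathcal B$ be the set of positive definite matrices $\Sigma$ such that $2\pi/\theta_{ij}=\delta_k+\delta_{k'}+m$ for some $i<j$, $k\ge2$, $k'\ge1$ and $m\in\N$. It is closed, and we show that it is null.

Fix $i,j$, and a coordinate vector $e$ in the corresponding edge. Pull back the metric by the one-parameter group of stretchings
\[
y\mapsto y+(e^\tau-1)(y_1+\dots+y_d)\,e .
\]
This preserves $\theta_{ij}$, and the spherical eigenvalues follow branches that are analytic in $\tau$ \cite{Kato}. As $\tau\to\infty$, the spherical simplex is asymptotic to $e^{-\tau}$ times a fixed Euclidean simplex. The first eigenvalue of the latter is simple, so $\delta_2\to\infty$. No resonance relation can therefore hold identically in $\tau$, and each one holds for countably many $\tau$ only. By Fubini's theorem, $\mathcal B$ is null.

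For rational weights, the $c_{ij}$ are algebraic numbers of degree bounded in terms of $d$, by B\'ezout's theorem. So they can take only finitely many values in $\cos(\pi\mathbb Q)$.

The map from the weights to $(c_{ij})$ is real analytic. It is a submersion at the uniform weights, as one sees by changing the weights of the steps $\pm(e_i+e_j)$. So it is a submersion almost everywhere. Consequently, the rational weightings not covered by Theorem~\ref{thm:main}(2) lie in a closed null cone of $(0,\infty)^{3^d-1}$. Such a cone contains a vanishing proportion of the integer points of $[1,H]^{3^d-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}(2)]
Keep each pair $\pm s$ independently with probability $\frac12$. The following statements hold with probability tending to $1$. The model is nonsingular, $(0,0)$ is admissible, and $x_0=(1,\dots,1)$. The covariances $\Sigma_{ij}$, $i<j$, are proportional to uncorrelated centered sums of independent bounded variables. By Yurinskii's coupling \cite[Ch.~10]{Pol},
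\[
c_{ij}=\sqrt2\cdot3^{-d/2}\bigl(G_{ij}+O(3^{-d/8})\bigr),
\]
with independent standard Gaussian variables $G_{ij}$. Thus $c_{\max}=\max c_{ij}$ is small and nonzero, and its square is rational. By Niven's theorem, $\theta/\pi$ is irrational. Also $p=2-\frac4\pi c_{\max}+O(c_{\max}^2)$.

The numbers $\gamma_1+g_n+d/2$ are the Dirichlet eigenvalues of $-\frac12\Delta+\frac12|\xi|^2$ on $K$. For $c=0$, the excesses are even integers, and the value $2$ has multiplicity $d$. The first-order perturbation of this cluster is a sum of terms involving two coordinates each. For $d=2$, the two excesses are exactly $2$ and $\pi/\theta_{12}$. It follows that the cluster consists of the numbers $2-\frac4\pi\ell+O(d^C\max|c_{ij}|^2)$, where $\ell$ runs over the eigenvalues of
\[
\mathcal L(c)=\frac12\sum_{i<j}c_{ij}(e_i-e_j)(e_i-e_j)^{\mathsf T}.
\]
All the other nonzero excesses are at least $4-o(1)$.

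A resonance would therefore force $|\ell+\ell'-2\max G_{ij}|\le3^{-d/10}$ for two eigenvalues $\ell,\ell'$ of $\mathcal L(G)$, the eigenvalue $0$ being allowed. Add the same constant $\tau$ to all the $G_{ij}$. This fixes the eigenvalue $0$ of the vector $(1,\dots,1)$, and adds $\tau d/2$ to the other eigenvalues. So $\ell+\ell'-2\max G_{ij}$ is affine in $\tau$, with slope $-2$, $d/2-2$ or $d-2$. Condition on the component of $G$ orthogonal to this direction. The probability of a resonance is then $O(d^33^{-d/10})+o(1)$.
\end{proof}

\subsection{Example}\label{sec:example}
Consider the unweighted octant model with twelve steps
\[
\fS=\{\pm e_i\}\cup\{\pm(e_i+e_j):i<j\},\qquad e_n(0,0)=1,\,0,\,6,\,12,\dots
\]
Its spherical triangle is equilateral with no right angle, and we know no closed form for its exponent $\alpha$.

\subsubsection*{Step 1} All the $c_{ij}$ equal $\frac13$. By Niven's theorem, $p=\pi/\arccos(-\frac13)=1.644\ldots$ is irrational.

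\subsubsection*{Step 2} By Theorem~\ref{thm:proba}(iii), we need only consider eigenfunctions invariant under permutations of the coordinates, and even values of $m$. The triangle contains a cap of radius $\varrho_-=\arccos\frac23$, and it lies in a concentric cap of radius $\varrho_+=\arccos(1/\sqrt6)$. Apply Sturm's comparison theorem to the Legendre and Bessel equations, using $0\le\sin^{-2}x-x^{-2}<0.6$ on $(0,\frac\pi2]$. Denote by $j_{m,k}$ the zeros of the Bessel functions. The inner cap gives
\[
\gamma_1+\tfrac12\le j_{0,1}/\varrho_-<2.86 .
\]
On the outer cap, invariant eigenfunctions have an angular number divisible by $3$. So every invariant $u_j$ with $j\ge2$ satisfies
\[
\gamma_j+\tfrac12\ge\min\Bigl(\sqrt{j_{0,2}^2/\varrho_+^2-0.15},\ j_{3,1}/\varrho_+\Bigr)>4.78 .
\]

\subsubsection*{Step 3} Every relevant nonzero $\delta_j$ thus exceeds $1.9$, whereas $2p=3.288\ldots$. So \eqref{eq:res} has no solution with invariant modes and even $m$. As in the proof of Theorem~\ref{thm:main}(2), the series $E_{0,0}$ is not D-finite.

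\section{Conclusion}

\subsection{Extensions}
Only finitely many eigenvalues enter \eqref{eq:res}. Whenever a model is not resonant, this can be certified by enclosures such as those of \cite{DS}, and the irrationality of $\theta/\pi$ can be certified by the algorithm of \cite{BRS}. Theorem~\ref{thm:main} thus gives a procedure that applies to the octant models one by one. We have not run it on the full list.

\subsection{Open problems}
\subsubsection*{Resonant models}
Does the conclusion of Theorem~\ref{thm:main}(2) hold without its spectral hypothesis? We cannot exclude that the edge term is cancelled by higher modes at some particular pair of endpoints.

\subsubsection*{Smaller angles}
We expect every edge with $\theta_{ij}\notin\pi\mathbb Q$ to produce an exponent $\alpha+\pi/\theta_{ij}$. Proving this would require carrying the expansion beyond the contribution of the widest edge.

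\subsubsection*{The exponent itself}
At least one of $\alpha$ and $\alpha+p$ is irrational, and this is all that we use. The irrationality of $\alpha$ remains open.

\begin{thebibliography}{99}\small
\bibitem{And} Y. Andr\'e, \emph{G-functions and Geometry}, Vieweg, 1989.
\bibitem{BKY} A. Bacher, M. Kauers and R. Yatchak, Continued classification of 3D lattice walks in the positive octant, FPSAC 2016, arXiv:1511.05763.
\bibitem{BPRT} B. Bogosel, V. Perrollaz, K. Raschel and A. Trotignon, 3D positive lattice walks and spherical triangles, \emph{J. Combin. Theory Ser. A} 172 (2020).
\bibitem{BBKM} A. Bostan, M. Bousquet-M\'elou, M. Kauers and S. Melczer, On 3-dimensional lattice walks confined to the positive octant, \emph{Ann. Comb.} 20 (2016).
\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in the quarter plane, \emph{J. Combin. Theory Ser. A} 121 (2014).
\bibitem{BM} M. Bousquet-M\'elou and M. Mishna, Walks with small steps in the quarter plane, \emph{Contemp. Math.} 520 (2010).
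\bibitem{DS} J. Dahne and B. Salvy, Computation of tight enclosures for Laplacian eigenvalues, \emph{SIAM J. Sci. Comput.} 42 (2020).
\bibitem{DW} D. Denisov and V. Wachtel, Random walks in cones, \emph{Ann. Probab.} 43 (2015).
\bibitem{DHW} D. K. Du, Q.-H. Hou and R.-H. Wang, Infinite orders and non-D-finite property of 3-dimensional lattice walks, \emph{Electron. J. Combin.} 23 (2016).
\bibitem{DGS} B. Dwork, G. Gerotto and F. Sullivan, \emph{An Introduction to G-functions}, Princeton University Press, 1994.
\bibitem{ENR} A. Elvey Price, A. Nessmann and K. Raschel, Logarithmic terms in discrete heat kernel expansions in the quadrant, arXiv preprint, 2023.
\bibitem{FR} G. Fayolle and K. Raschel, Random walks in the quarter-plane with zero drift: an explicit criterion for the finiteness of the associated group, \emph{Markov Process. Related Fields} 17 (2011).
\bibitem{GW} T. Gallay and C. E. Wayne, Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\mathbb R^2$, \emph{Arch. Ration. Mech. Anal.} 163 (2002).
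\bibitem{GHR} L. Gohier, E. Humbert and K. Raschel, Enumeration of walks in multidimensional orthants and reflection groups, arXiv:2501.05654.
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, 1966.
\bibitem{Katz} N. Katz, Nilpotent connections and the monodromy theorem, \emph{Publ. Math. IH\'ES} 39 (1970).
\bibitem{Kon} V. A. Kondrat'ev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967).
\bibitem{Laa} P. Laasonen, On the discretization error of the Dirichlet problem in a plane region with corners, \emph{Ann. Acad. Sci. Fenn. Ser. A I} 408 (1967).
\bibitem{Pol} D. Pollard, \emph{A User's Guide to Measure Theoretic Probability}, Cambridge University Press, 2002.
\bibitem{Ras} K. Raschel, Random walks in the quarter plane, discrete harmonic functions and conformal mappings, \emph{Stochastic Process. Appl.} 124 (2014).
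\end{thebibliography}

\end{document}
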